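\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill $\Box$ \bigskip}

\title{Global Attractivity for a Rational Difference Equation of Arbitrary Order:\\
{\large An Exact Criterion Proved by Lyapunov Functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\geq 1$, and let $\alpha,\beta,\gamma,A,B$ be nonnegative numbers with
$\alpha+\beta>0$ and $A+B+\gamma>0$. We prove that if
\[
x_{n+1}=\frac{\alpha+\beta\,(x_n+\cdots+x_{n-k+1})+\gamma\,x_{n-k}}
{A+B\,(x_n+\cdots+x_{n-k+1})+x_{n-k}}
\]
has a positive equilibrium, then each positive solution converges to it or to a
solution of period $k+1$. We also give an explicit necessary and sufficient
condition for the equilibrium to attract all positive solutions.
\medskip

This extends to every order Merino's theorem on $x_{n+1}=(p+qx_n)/(1+x_{n-1})$
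and its generalization by Basu and Merino. It also settles the second order
equation $x_{n+1}=(\alpha+\beta x_n)/(Bx_n+x_{n-1})$, which those theorems do
not cover. No computer calculation is used.
\end{abstract}

\section{Introduction and Statement of Main Theorem}

Fix an integer $k\geq1$ and nonnegative numbers $\alpha,\beta,\gamma,A,B$.
We study the equation of order $k+1$
\begin{equation*}
\tag{E$_k$}
x_{n+1}=\frac{\alpha+\beta\,s_n+\gamma\,x_{n-k}}{A+B\,s_n+x_{n-k}},
\qquad s_n:=x_n+\cdots+x_{n-k+1},\qquad n\geq 0,
\end{equation*}
always with positive initial values $x_{-k},\ldots,x_0$. A positive equilibrium
$\overline{x}$ is a root of
\begin{equation}\label{eq:equilibrium}
(kB+1)\,\overline{x}^{\,2}=\alpha+(k\beta+\gamma-A)\,\overline{x}.
\end{equation}
It exists exactly when $\alpha>0$ or $k\beta+\gamma>A$, and it is then unique.

The best known instance of (E$_k$) is
\begin{equation*}
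\tag{E}
x_{n+1}=\frac{p+q\,x_n}{1+x_{n-1}},\qquad p,q>0 .
\end{equation*}
Ladas conjectured that its equilibrium is always a global attractor. Koci\'c and
Ladas \cite{KoL} had obtained this for $q\geq p$, and Merino \cite{M} proved it
for $q<p$ with the help of computer algebra. Basu and Merino \cite{BM} then
showed that if $\alpha,\beta,\gamma,B>0$ and $A\geq0$, every solution of (E$_1$)
converges to the equilibrium or to a solution of period two. Their proof is also
computer assisted, and one of its polynomials has more than 365,000 terms. Cases
of (E$_1$) with other vanishing coefficients were treated one at a time, for
example in \cite{N}, \cite{HLS}, \cite{SXWH}, \cite{LP}. In 2012 Lugo and
Palladino \cite{LP} recorded that the only second order cases still undecided
were those of
\begin{equation}\label{eq:68}
x_{n+1}=\frac{\alpha+\beta\,x_n}{A+B\,x_n+x_{n-1}},\qquad \alpha,\beta,B>0,
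\end{equation}
numbered \#68 ($A=0$) and \#141 ($A>0$) in \cite{CL}. When $A>0$, a small
translation of $x_n$ brings (\ref{eq:68}) under the theorem of \cite{BM}. This
fails when $A=0$, and we know of no earlier proof for that case. Nor do we know
of an earlier extension of \cite{M} or \cite{BM} to (E$_k$) with $k\geq2$.

Our result treats all orders at once and allows coefficients to vanish. Its
hypothesis is
\begin{equation*}
\tag{H}
\alpha+\beta>0,\qquad A+B+\gamma>0,\qquad
\mbox{(E$_k$) has a positive equilibrium }\overline{x}.
\end{equation*}
Put $\Lambda:=\gamma-\beta-A$ and $\kappa:=1+(k-1)B$. Let $\Gamma:=+\infty$ if
$B\leq1$, and
\begin{equation}\label{eq:Gamma}
\Gamma:=\frac{(k+\kappa)\,\beta+2\sqrt{\kappa\,\big((B-1)\,\alpha+k\beta^2\big)}}{B-1}
\qquad\mbox{if } B>1 .
\end{equation}

\bigskip
\noindent{\bf Main Theorem }
{\it Let $k\geq1$ and assume {\rm (H)}.
\begin{itemize}
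\item[\rm (i)] Each solution of {\rm (E$_k$)} converges to $\overline{x}$ or to
one of finitely many nonconstant positive solutions of (not necessarily prime)
period $k+1$.
\item[\rm (ii)] If $\Lambda<\Gamma$, then $\overline{x}$ is globally
asymptotically stable. In particular, this holds whenever $B\leq1$ or
$\gamma\leq\beta+A$.
\item[\rm (iii)] If $\Lambda=\Gamma$ and $k=1$, then every solution converges to
$\overline{x}$. In all other cases with $\Lambda\geq\Gamma$ there is a solution
of prime period $k+1$.
\end{itemize}}
\bigskip

For example, by (ii) the equilibrium of
\[
x_{n+1}=\frac{p+q\,(x_n+\cdots+x_{n-k+1})}{1+x_{n-k}}
\]
is globally asymptotically stable for all $p,q>0$ and all $k\geq1$. The theorem
of \cite{M} is the case $k=1$, $q<p$. Part (ii) also applies to (\ref{eq:68})
for every $A\geq0$, and part (i) with $k=1$ contains the convergence theorems of
\cite{BM}. Our method needs the terms of $s_n$ to carry equal weights, so it
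does not apply to $x_{n+1}=(p+qx_n)/(1+x_{n-k})$ with $k\geq2$.

Whether local stability implies global stability is a recurring question in
\cite{KuL} and \cite{CL}. For (E$_k$) the answer depends on the order.

\bigskip
\noindent{\bf Corollary }
{\it Assume {\rm (H)}. If $k=1$ and $\overline{x}$ is locally asymptotically
stable, then it is globally asymptotically stable. If $k\geq2$ and $B>1$, this
implication fails for an interval of values of $\gamma$.}
\bigskip

The condition $A+B+\gamma>0$ cannot be dropped from (ii). If $A=B=\gamma=0$ and
$\beta=0$, every solution has period $2k+2$. If $A=B=\gamma=0$ and $\beta>0$,
then (E$_k$) is Lyness' equation of order $k+1$, which conserves
\begin{equation}\label{eq:Lyness}
\Big(\alpha+\beta\sum_{j=0}^k x_{n-j}\Big)
\prod_{j=0}^k\Big(1+\frac{\beta}{x_{n-j}}\Big)
\end{equation}
(see \cite{KoL}). The idea of using this invariant for a nonconservative
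equation comes from \cite{M}. It is also used in \cite{BM}, and a related idea
appears in \cite{GJL}. In \cite{M} the Lyness equation is chosen to have the
same equilibrium as (E), and its invariant decreases after one step or after
two, but not at every step. We first translate the variable, so that the
equation splits into a Lyness equation and a term that is antisymmetric in
$x_{n+1}$ and $x_{n-k}$. For (E) this produces the function
\[
V(x,y)=\Big(p+\tfrac14+\tfrac q2+q\,x+q\,y\Big)
\Big(1+\frac{q}{x+\frac12}\Big)\Big(1+\frac{q}{y+\frac12}\Big),
\]
which never increases along a solution.

In Section \ref{section:proofs}, Lemma \ref{lemma:B0} carries out this
calculation for $B=0$. Lemmas \ref{lemma:bounds} and \ref{lemma:signs} reduce
the other cases to two sign patterns. Lemmas \ref{lemma:increasing} and
\ref{lemma:decreasing} give a Lyapunov function for each pattern, and the second
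of these is the main step. Lemmas \ref{lemma:periodic} and \ref{lemma:local}
deal with periodic solutions and local stability.

\section{Proofs}
\label{section:proofs}

Hypothesis (H) is assumed throughout, and $\{x_n\}$ is a solution of (E$_k$).
For $s,x>0$ let
\[
N(s,x):=\alpha+\beta s+\gamma x,\qquad D(s,x):=A+Bs+x,\qquad f:=N/D .
\]
When a single step is under discussion we write $x_-=x_{n-k}$, $x_+=x_{n+1}$ and
$s=s_n$, so that $x_+=f(s,x_-)$. The sums $S_n:=x_n+\cdots+x_{n-k}$ satisfy
\[
S_n=s+x_-,\qquad S_{n+1}=s+x_+ .
\]
Most of the work goes into proving that
\begin{equation}\label{eq:goal}
x_{n+1}-x_{n-k}\longrightarrow0 .
\end{equation}

\begin{lemma}\label{lemma:B0}
If $B=0$ and $\beta>0$, then $\{x_n\}$ is bounded and {\rm(\ref{eq:goal})} holds.
\end{lemma}
\begin{proof}
Put $h=(A-\gamma)/2$, $d=(A+\gamma)/2>0$ and $X_n=x_n+h$. We first check that
$X_n>0$ for large $n$. This is clear if $h\geq0$. If $h<0$, use
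$x_+\geq\gamma x_-/(A+x_-)$. The map $x\mapsto\gamma x/(A+x)$ is nondecreasing
and its positive orbits tend to $\gamma-A=-2h$, so $\liminf X_n\geq-h>0$. From
now on $n$ is large.

The equation $x_+x_-+Ax_+-\gamma x_-=\alpha+\beta s$ can be written as
\begin{equation}\label{eq:split}
X_+X_-+d\,(X_+-X_-)=H,\qquad H:=\alpha+h^2+\beta s>0 .
\end{equation}
In analogy with (\ref{eq:Lyness}), define
\[
V_n:=\big(\alpha+h^2+\beta h+\beta S_n\big)
\prod_{j=0}^k\Big(1+\frac{\beta}{X_{n-j}}\Big).
\]
With $P=\prod_{j=0}^{k-1}(1+\beta/X_{n-j})>1$, the numbers $V_n$ and $V_{n+1}$
are the values at $X=X_-$ and $X=X_+$ of the positive function
\[
P\,(H+\beta X)\Big(1+\frac\beta X\Big)
=P\,\Big(H+\beta^2+\beta X+\frac{\beta H}{X}\Big).
\]
Hence, by (\ref{eq:split}),
\begin{equation}\label{eq:dV}
V_{n+1}-V_n=\beta P\,(X_+-X_-)\Big(1-\frac{H}{X_+X_-}\Big)
=-\beta\,d\,P\,\frac{(x_+-x_-)^2}{X_+X_-}.
\end{equation}
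Thus $V_n$ is nonincreasing and convergent. Since $V_n$ exceeds its first
factor, $S_n$ is bounded. Then $X_+X_-$ is bounded, and (\ref{eq:dV}) gives
(\ref{eq:goal}).
\end{proof}

\begin{lemma}\label{lemma:bounds}
The solution $\{x_n\}$ lies in a compact subinterval of $(0,\infty)$.
\end{lemma}
\begin{proof}
For the upper bound we may assume, by Lemma \ref{lemma:B0}, that $B>0$ or
$\beta=0$. Let $c=\max\{\gamma,\beta/B\}$, where $\beta/B$ means $0$ if
$\beta=0$. Then $f\leq c+\alpha/D$, which suffices if $A>0$ or $\alpha=0$.

Suppose $A=0<\alpha$. For $\varepsilon>0$ put
$K=c+\alpha/((kB+1)\varepsilon)$. On the rectangle
$[k\varepsilon,kK]\times[\varepsilon,K]$ we have $f\leq K$, and
$f\geq\varepsilon$ is equivalent to
\[
\alpha+(\beta-\varepsilon B)\,s+(\gamma-\varepsilon)\,x\geq0 .
\]
If $\beta=\gamma=0$, the left side is at least $\alpha-(kB+1)\varepsilon K=0$.
For small $\varepsilon$ it is at least $\alpha-kB\varepsilon K$ if $\gamma>0$,
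and at least $\alpha-\varepsilon K$ if $\beta>0$ (in which case $B>0$). These
two bounds are positive for small $\varepsilon$, because
$\varepsilon K\to\alpha/(kB+1)$. So for small $\varepsilon$ the interval
$[\varepsilon,K]$ is invariant and contains the initial values.

In every case, then, the denominators $D(s_n,x_{n-k})$ have an upper bound $L$.
If $\alpha>0$, then $x_{n+1}\geq\alpha/L$. If $\alpha=0$, then $\beta>0$, and
$x_{n+1}\geq\theta x_n$ for $n\geq0$, where $\theta=\min\{1,\beta/L\}$. Suppose
in this case that $n\geq k$ and $x_{n+1}<\theta^{k+1}\overline{x}$. Then
$x_n,\ldots,x_{n-k}<\overline{x}$, so by (\ref{eq:equilibrium})
\[
D(s_n,x_{n-k})<A+(kB+1)\overline{x}=k\beta+\gamma .
\]
It follows that $x_{n+1}>\min\{x_n,\ldots,x_{n-k}\}$. By induction,
$x_n\geq\min\{x_0,\ldots,x_k,\theta^{k+1}\overline{x}\}$ for all $n\geq0$.
\end{proof}

Set $m:=\liminf x_n>0$ and $M:=\limsup x_n<\infty$. Differentiation gives
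\begin{equation}\label{eq:partials}
f_s=\frac{\beta-Bf}{D},\qquad f_x=\frac{\gamma-f}{D}.
\end{equation}
Each of the functions $f(\cdot,x)$ and $f(s,\cdot)$ is linear fractional, so the
sign of its derivative is constant on $(0,\infty)$. By (\ref{eq:partials}), one
value of such a function therefore determines its direction of monotonicity.
The next lemma adapts to order $k+1$ the reduction to monotone cases in
\cite[Proposition 1]{BM}.

\begin{lemma}\label{lemma:signs}
Suppose that $B>0$ or $\beta=0$, and that $m<M$. Then one of the following holds:
\begin{itemize}
\item[\rm (a)] $M<\gamma$, and $\beta-Bx$ has no zero in $[m,M]$;
\item[\rm (b)] $B>0$ and $\gamma<m<M<\beta/B$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Omega\subset[km,kM]\times[m,M]$ be the set of limit points of
$(s_n,x_{n-k})$. Then $f(\Omega)\subset[m,M]$, and there are
$(s,x),(s',x')\in\Omega$ with $f(s,x)=M$ and $f(s',x')=m$. At every point of
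$(0,\infty)^2$,
\begin{equation}\label{eq:contraction}
\Big|\frac{\partial\log f}{\partial\log s}\Big|
=\Big|\frac{\beta s}{N}-\frac{Bs}{D}\Big|<1,\qquad
\Big|\frac{\partial\log f}{\partial\log x}\Big|
=\Big|\frac{\gamma x}{N}-\frac{x}{D}\Big|<1 .
\end{equation}
The first inequality is strict because $B>0$ or $\beta=0$, and the second
because $A+B+\gamma>0$.

If $m\leq\gamma\leq M$, then $f(s,\cdot)$ is nonincreasing and $f(s',\cdot)$ is
nondecreasing. Hence $M/m\leq f(s,m)/f(s',m)$, contrary to
(\ref{eq:contraction}). If $Bm\leq\beta\leq BM$, then $f(\cdot,x)$ is
nonincreasing and $f(\cdot,x')$ is nondecreasing. Hence
$M/m\leq f(km,x)/f(km,x')$, again contrary to (\ref{eq:contraction}).

It remains to exclude the case $m>\gamma$, $Bm>\beta$. In that case
$f(\sigma,\cdot)$ and $f(\cdot,\xi)$ are strictly decreasing for every
$(\sigma,\xi)\in\Omega$. Both $m$ and $M$ occur as second coordinates of points
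of $\Omega$. So for $(\sigma,\xi)\in\Omega$,
\[
f(kM,M)\leq f(\sigma,M)\leq f(\sigma,\xi)\leq f(\sigma,m)\leq f(km,m).
\]
Moreover, $f(\sigma,\xi)=f(kM,M)$ only if $(\sigma,\xi)=(kM,M)$, and
$f(\sigma,\xi)=f(km,m)$ only if $(\sigma,\xi)=(km,m)$. Since $t\,f(kt,t)$ is
nondecreasing in $t$,
\[
mM\leq m\,f(km,m)\leq M\,f(kM,M)\leq mM .
\]
Thus $f(km,m)=M$ and $f(kM,M)=m$. Take a subsequence along which $x_{n+1}\to M$.
Along it $(s_n,x_{n-k})\to(km,m)$, so $x_n,\ldots,x_{n-k}$ all tend to $m$. But
$x_n\to m$ forces $s_{n-1}\to kM$, and hence $x_{n-1}\to M$. Since $k\geq1$,
this is a contradiction.
\end{proof}

For case (a) we borrow the form of the potential that Dubey, Haimanko and
Zapechelnyuk \cite{DHZ} use for games in which each player responds to the sum
of the other players' actions.

\begin{lemma}\label{lemma:increasing}
In case {\rm (a)} of Lemma \ref{lemma:signs}, relation {\rm(\ref{eq:goal})} holds.
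\end{lemma}
\begin{proof}
Choose a compact interval $I\subset(0,\gamma)$ which contains $[m,M]$ in its
interior and on which $\beta-Bx$ has a constant sign $\tau=\pm1$. For large $n$
we have $x_n\in I$. Let $G$ be a function on $I$ with
\[
G'(x)=\frac{x^2+(A-\gamma)x-\alpha}{\beta-Bx},
\]
and define the bounded sequence
\[
W_n:=\tau\Big(\sum_{j=0}^kG(x_{n-j})-\sum_{0\leq i<j\leq k}x_{n-i}\,x_{n-j}\Big).
\]
Then
\[
W_{n+1}-W_n=\tau\int_{x_-}^{x_+}\big(G'(x)-s\big)\,dx
=\int_{x_-}^{x_+}\frac{D(s,x)}{|\beta-Bx|}\,\big(x-f(s,x)\big)\,dx .
\]
The quotient in the last integral is at least some $c>0$ independent of $n$.
Because $f(s,x_-)=x_+<\gamma$, the function $f(s,\cdot)$ is increasing. Thus
$x-f(s,x)\leq x-x_+\leq0$ if $x_-\leq x\leq x_+$, and $x-f(s,x)\geq x-x_+\geq0$
if $x_+\leq x\leq x_-$. In both cases
\[
W_{n+1}-W_n\leq-\frac c2\,(x_+-x_-)^2 ,
\]
and (\ref{eq:goal}) follows.
\end{proof}

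In case (b) the function $f$ increases in $s$ and decreases in $x$. For $k=1$
this is the pattern that required computer algebra in \cite{BM}.

\begin{lemma}\label{lemma:decreasing}
In case {\rm (b)} of Lemma \ref{lemma:signs}, relation {\rm(\ref{eq:goal})} holds.
\end{lemma}
\begin{proof}
{\it Step 1: a product form of the equation.} Put
\[
\delta=\beta-B\gamma>0,\qquad c=\frac{\alpha-A\gamma}{\delta},\qquad
e=\frac{A\beta-\alpha B}{\delta}.
\]
Then $Bc+e=A$ and $\beta c+\gamma e=\alpha$, so $N=\beta(s+c)+\gamma(x+e)$ and
$D=B(s+c)+(x+e)$. Consequently
\begin{equation}\label{eq:factors}
x_+-\gamma=\frac{\delta\,(s+c)}{D(s,x_-)},\qquad
\beta-Bx_+=\frac{\delta\,(x_-+e)}{D(s,x_-)} .
\end{equation}
The second identity and $BM<\beta$ give $m+e>0$. Choose a compact interval $I$
which contains $[m,M]$ in its interior and on which $x-\gamma$, $\beta-Bx$ and
$x+e$ are positive. From now on $n$ is so large that all terms involved lie in
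$I$. Define
\[
g(x):=\frac{(x+e)(\beta-Bx)}{x-\gamma}>0,\qquad x\in I,
\]
and write $y_\pm=x_\pm+e$ and $g_\pm=g(x_\pm)$. By (\ref{eq:factors}),
$s+c=y_+y_-/g_+$. The numbers $U_n:=S_n+c+e$ are therefore positive, and
\begin{equation}\label{eq:ratio}
\frac{U_{n+1}}{U_n}=\frac{s+c+y_+}{s+c+y_-}
=\frac{y_+}{y_-}\cdot\frac{y_-+g_+}{y_++g_+}.
\end{equation}

{\it Step 2: two properties of $g$.} With $\xi=x-\gamma$ and $\eta=e+\gamma$,
\[
g(x)=\delta-B\eta-B\xi+\frac{\eta\,\delta}{\xi}.
\]
So $g$ is decreasing if $\eta\geq0$ and concave if $\eta<0$. In either case,
\begin{equation}\label{eq:interval}
\{x\in I: g(x)\geq v\}\ \mbox{ is a compact interval for each } v\in g(I).
\end{equation}
The same formula gives
$g_+-g_-=-(x_+-x_-)(B\xi_+\xi_-+\eta\delta)/(\xi_+\xi_-)$. By
(\ref{eq:factors}), $\xi_+(\xi_-+\eta)=(\beta-Bx_+)(s+c)$. Since
$\delta-B\xi_+=\beta-Bx_+$, we get
\[
B\xi_+\xi_-+\eta\delta=(\beta-Bx_+)\big(B(s+c)+\eta\big)
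=(\beta-Bx_+)(A+\gamma+Bs).
\]
Hence
\begin{equation}\label{eq:opposite}
g_+-g_-=-\,\frac{(\beta-Bx_+)(A+\gamma+Bs)}{(x_+-\gamma)(x_--\gamma)}\;(x_+-x_-),
\end{equation}
and the fraction has a positive lower bound independent of $n$. Thus $g$
reverses the order of the pair $x_-,x_+$, even though $g$ need not be monotone
on $I$.

{\it Step 3: the Lyapunov function.} Let $\chi(v)$ be the right endpoint of the
interval in (\ref{eq:interval}). The function $\chi:g(I)\to I$ is nonincreasing,
and $\chi(v)+e+v$ has a positive lower bound. Fix $v_0\in g(I)$ and set
\[
F(x):=\log\frac{x+e+g(x)}{x+e}-\int_{v_0}^{g(x)}\frac{dv}{\chi(v)+e+v},
\qquad
W_n:=\log U_n+\sum_{j=0}^kF(x_{n-j}).
\]
The function $F$ is continuous on $I$, and $U_n>x_{n-k}+e$, so $W_n$ is bounded.
By (\ref{eq:ratio}),
\[
W_{n+1}-W_n=\log\frac{y_-+g_+}{y_-+g_-}-\int_{g_-}^{g_+}\frac{dv}{\chi(v)+e+v}
=\Delta(x_-,x_+),
\]
where $\Delta$ is the continuous function on $I\times I$ given by
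\[
\Delta(t,u):=\int_{g(t)}^{g(u)}
\Big(\frac1{t+e+v}-\frac1{\chi(v)+e+v}\Big)\,dv .
\]
We claim that
\begin{equation}\label{eq:negative}
(u-t)\big(g(u)-g(t)\big)<0\quad\Longrightarrow\quad\Delta(t,u)<0 .
\end{equation}
Suppose $u>t$ and $g(u)<v<g(t)$. Then $g$ takes the value $v$ in $(t,u)$, so
$\chi(v)>t$. The integrand is positive and the limits of integration are in
decreasing order, so $\Delta(t,u)<0$. Suppose instead $u<t$ and $g(t)<v<g(u)$.
Then the interval in (\ref{eq:interval}) contains $u$ but not $t$, so
$\chi(v)<t$. Now the integrand is negative and the limits are in increasing
order. This proves (\ref{eq:negative}).

By (\ref{eq:opposite}), (\ref{eq:negative}) and $\Delta(t,t)=0$, the sequence
$W_n$ is nonincreasing. Being bounded, it converges, and so
$\Delta(x_{n-k},x_{n+1})\to0$. Let $(t,u)$ be a limit point of
$(x_{n-k},x_{n+1})$. Then $\Delta(t,u)=0$. If $u\neq t$, passing to the limit in
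(\ref{eq:opposite}) gives $(u-t)(g(u)-g(t))<0$, which contradicts
(\ref{eq:negative}). Hence $u=t$, and (\ref{eq:goal}) holds.
\end{proof}

\begin{lemma}\label{lemma:periodic}
Equation {\rm (E$_k$)} has finitely many positive solutions of period $k+1$. All
of them are constant if $\Lambda<\Gamma$, or if $\Lambda=\Gamma$ and $k=1$.
Otherwise one of them has prime period $k+1$.
\end{lemma}
\begin{proof}
Consider a positive sequence of period $k+1$ whose sum over a period is $S$.
Here $x_{n-k}=x_{n+1}$ and $s_n=S-x_{n+1}$. So the sequence solves (E$_k$) if
and only if each of its terms is a root of
\[
(1-B)\,t^2+(BS-\Lambda)\,t-(\alpha+\beta S).
\]
The constant term is negative. If $B\leq1$ there is at most one positive root,
so the solution is the constant $\overline{x}$.

Let $b:=B-1>0$. A nonconstant solution takes exactly two values $u\neq v$, say
$i$ and $j$ times per period, where $i,j\geq1$ and $i+j=k+1$. Put $c_i=iB-b>0$.
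By Vieta's formulas, a sequence of this form is a solution if and only if
\begin{equation}\label{eq:uv}
c_i\,u+c_j\,v=\Lambda,\qquad b\,uv=\alpha+\beta\,(iu+jv).
\end{equation}
Let $\xi=bu-j\beta$ and $\eta=bv-i\beta$. The second equation gives
$v\xi=\alpha+i\beta u$ and $u\eta=\alpha+j\beta v$. Hence the positive solutions
$(u,v)$ of (\ref{eq:uv}) correspond to the positive solutions $(\xi,\eta)$ of
\[
c_i\,\xi+c_j\,\eta=b\Lambda-\beta\,(jc_i+ic_j),\qquad
\xi\eta=b\alpha+ij\beta^2 .
\]
There are at most two of these, which proves finiteness. At least one exists
exactly when
\begin{equation}\label{eq:threshold}
b\Lambda\geq\beta\,(jc_i+ic_j)+2\sqrt{c_ic_j\,(b\alpha+ij\beta^2)} .
\end{equation}
There are two if the inequality is strict. In the case of equality there is one,
and it satisfies $c_i\xi=c_j\eta$. Since
\[
jc_i+ic_j=2ijB-(k+1)b,\qquad c_ic_j=ijB^2-(k+1)Bb+b^2,
\]
the right side of (\ref{eq:threshold}) increases with $ij$. It is smallest for
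$(i,j)=(1,k)$, where $c_1=1$, $c_k=\kappa$, and its value is $b\Gamma$. So there
is no nonconstant solution if $\Lambda<\Gamma$.

Now take $(i,j)=(1,k)$, which is the only choice when $k=1$. If
$\Lambda>\Gamma$, then (\ref{eq:uv}) has two positive solutions, and at most one
of them has $u=v$. If $\Lambda=\Gamma$, its unique positive solution satisfies
\begin{equation}\label{eq:tangent}
b\,(u-v)=(\kappa-1)\,\eta+(k-1)\,\beta=(k-1)(B\eta+\beta),
\end{equation}
so $u\neq v$ exactly when $k\geq2$. Whenever $u\neq v$, the block
$u,v,\ldots,v$ generates a solution of prime period $k+1$.
\end{proof}

If $B>1$, let $w$ be the positive root of $(B-1)w^2=\alpha+(k+1)\beta w$, and
put $\Gamma^*:=(1+\kappa)w$. If $B\leq1$, put $\Gamma^*:=+\infty$. The quadratic
form in the next proof is the one familiar from the Ostrowski--Reich theorem on
successive overrelaxation.

\begin{lemma}\label{lemma:local}
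If $\Lambda<\Gamma^*$, then $\overline{x}$ is locally asymptotically stable. If
$k=1$ and $\Lambda>\Gamma^*$, it is unstable. When $B>1$, we have
$\Gamma=\Gamma^*$ for $k=1$ and $\Gamma<\Gamma^*$ for $k\geq2$.
\end{lemma}
\begin{proof}
Let $\overline{D}=A+(kB+1)\overline{x}$. By (\ref{eq:partials}) the linearized
equation is
\[
z_{n+1}=a\,(z_n+\cdots+z_{n-k+1})+r\,z_{n-k},\qquad
a=\frac{\beta-B\overline{x}}{\overline{D}},\quad
r=\frac{\gamma-\overline{x}}{\overline{D}} .
\]
Using (\ref{eq:equilibrium}) we find
\begin{align*}
\overline{D}\,(1+r)&=A+\gamma+kB\overline{x}>0,\\
\overline{D}\,(1-r-ka)&=(kB+1)\overline{x}+\alpha/\overline{x}>0,\\
\overline{D}\,(1-r+a)&=(1+\kappa)\overline{x}-\Lambda
=\alpha/\overline{x}+(k+1)\beta-(B-1)\overline{x}.
\end{align*}
If $B\leq1$, the last quantity is positive. If $B>1$, it has the sign of
$w-\overline{x}$, and therefore also the sign of
\[
\Gamma^*-\Lambda=(1+\kappa)(w-\overline{x})+\big((1+\kappa)\overline{x}-\Lambda\big).
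\]

Suppose $\Lambda<\Gamma^*$. The quadratic form
\[
Q(\zeta_0,\ldots,\zeta_k)=(1-r+a)\sum_i\zeta_i^2-a\Big(\sum_i\zeta_i\Big)^2
\]
has eigenvalues $1-r+a$ and $1-r-ka$, so it is positive definite. Along a
solution of the linearized equation, $Q_n=Q(z_n,\ldots,z_{n-k})$ satisfies
\begin{align*}
Q_{n+1}-Q_n&=(z_+-z_-)\big((1-r)(z_++z_-)-2(z_+-rz_-)\big)\\
&=-(1+r)(z_+-z_-)^2 .
\end{align*}
So $z_n$ is bounded and $z_{n+1}-z_{n-k}\to0$. Any limit point $\zeta$ of
$(z_n,\ldots,z_{n-k})$ then satisfies $(1-r+a)\zeta_i=a\sum_j\zeta_j$ for all
$i$. This gives $Q(\zeta)=0$, so $\zeta=0$. All solutions of the linearized
equation thus tend to $0$, and $\overline{x}$ is locally asymptotically stable.

If $k=1$ and $\Lambda>\Gamma^*$, the characteristic polynomial
$\lambda^2-a\lambda-r$ is negative at $\lambda=-1$. It therefore has a root
below $-1$, and $\overline{x}$ is unstable.

Finally let $B>1$. System (\ref{eq:uv}) with $(i,j)=(1,k)$ has a positive
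solution with $u=v$ exactly when $\Lambda=\Gamma^*$. Hence $\Gamma^*\geq\Gamma$
by (\ref{eq:threshold}), and by (\ref{eq:tangent}) equality holds exactly when
$k=1$.
\end{proof}

\noindent{\bf Proof of the Main Theorem.}
Every solution satisfies (\ref{eq:goal}). This is Lemma \ref{lemma:B0} if
$B=0<\beta$, it is trivial if $m=M$, and in the remaining cases it follows from
Lemmas \ref{lemma:signs}, \ref{lemma:increasing} and \ref{lemma:decreasing}.
Consider the vectors
\[
Y_\ell=\big(x_{\ell(k+1)},\,x_{\ell(k+1)+1},\ldots,x_{\ell(k+1)+k}\big),
\qquad \ell\geq0 .
\]
By Lemma \ref{lemma:bounds} they lie in a compact subset of $(0,\infty)^{k+1}$,
and by (\ref{eq:goal}) we have $Y_{\ell+1}-Y_\ell\to0$. Also
$Y_{\ell+1}=T(Y_\ell)$, where $T$ is the continuous map that performs $k+1$
steps of (E$_k$). Every limit point of $\{Y_\ell\}$ is therefore a fixed point
of $T$, that is, one period of a positive solution of period $k+1$. By Lemma
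\ref{lemma:periodic} there are finitely many such points. A bounded sequence
with finitely many limit points, whose successive differences tend to zero, is
convergent. This proves (i).

If $\Lambda<\Gamma$, then (i) and Lemma \ref{lemma:periodic} show that all
solutions converge to $\overline{x}$. Since $\Gamma\leq\Gamma^*$, Lemma
\ref{lemma:local} gives stability. As $\Gamma>0$, the condition $\Lambda<\Gamma$
holds when $\gamma\leq\beta+A$, and it holds by definition when $B\leq1$. This
proves (ii). Part (iii) follows from (i) and Lemma \ref{lemma:periodic}.
\hfill$\Box$
\bigskip

\noindent{\bf Proof of the Corollary.}
If $k=1$ and $\overline{x}$ is locally asymptotically stable, then
$\Lambda\leq\Gamma^*=\Gamma$ by Lemma \ref{lemma:local}, so the Main Theorem
shows that $\overline{x}$ attracts all solutions. If $k\geq2$ and $B>1$, then
$\Gamma<\Gamma^*$. For $\Gamma\leq\gamma-\beta-A<\Gamma^*$ the equilibrium is
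locally asymptotically stable and coexists with a solution of prime period
$k+1$.
\hfill$\Box$
\bigskip

For instance, $x_{n+1}=(2+4x_{n-2})/(3x_n+3x_{n-1}+x_{n-2})$ has
$\Lambda=\Gamma=4$ and $\Gamma^*=5$. Its equilibrium is locally asymptotically
stable, and $2,\frac12,\frac12,2,\frac12,\frac12,\ldots$ is a solution.

\end{document}
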